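\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\As}{\mathfrak{A}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}

\title[From circle bundles to graph algebras]{From circle bundles to graph algebras:\\ existence and uniqueness of quantizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

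\begin{abstract}
The odd quantum spheres are graph C*-algebras, and their gauge actions deform the Hopf fibrations. We determine all principal circle bundles over finite CW complexes that can be deformed to graph C*-algebras in such a way that the circle action becomes the gauge action and equivariant K-theory stays constant. A bundle over a connected complex $X$ other than a point admits such a deformation if and only if $K^1(X)=0$, the group $K^0(X)$ is torsion free, and the rational Euler class is non-zero and its highest non-zero power annihilates all cohomology of positive degree. In particular, this holds for every prequantum bundle over a closed symplectic manifold whose cohomology is torsion free and even. We also find all graphs that occur for a given bundle. The deformed algebra is unique when the total space is a rational homology sphere, and there are infinitely many of them otherwise. The deformations are built one loop at a time, by lifting asymptotic morphisms along one-surjective pullbacks.
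\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\noindent
Hong and Szyma\'nski discovered that the C*-algebras of the quantum spheres of Vaksman and Soibelman \cite{vs90} are graph C*-algebras \cite{hs02}, and that the same is true for quantum lens spaces \cite{hs03}. Under their isomorphism for an odd sphere, the circle action that deforms the Hopf fibration is the gauge action. Since then, graphs have served as combinatorial models of quantum spaces. Hajac and Tobolski \cite{ht26} glue these models by turning pushouts of graphs into gauge-equivariant one-surjective pullbacks, and gluings of this kind underlie the theory of quantum CW complexes \cite{dhmz,gqt25,g26}. For compact semisimple Lie groups, the $q$-deformations form continuous fields with constant K-theory \cite{nt12}, and higher-rank graphs appear at $q=0$ \cite{my23}.

These results start from a quantum group or from a specific gluing. They leave open how far the phenomenon extends, that is, which classical spaces have graph algebras as their quantum versions. The closest general work that we know is that of Dadarlat and Loring \cite{dl94,dl94b}, who used unsuspended E-theory to deform spaces, with no group action, to C*-algebras such as AF algebras. The action matters here. Without it, one can simply embed a commutative algebra into a purely infinite simple algebra with the same K-theory, and nothing like a quantum sphere is singled out. In this paper, we answer the question for free circle actions. By a \emph{graph quantization} of a principal circle bundle $P\to X$ we mean an equivariant continuous field over $[0,1]$ with constant equivariant K-theory, whose fiber at $q=1$ is $C(P)$, and which over $[0,1)$ is the trivial field of a graph C*-algebra with its gauge action (Definition~\ref{quant}).

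Our first goal is to find the graphs. We assume nothing about them, not even finiteness. It turns out that they are forced to look like the graphs of quantum spheres: they are finite and have no sinks, their only cycles are loops, and all loops can be reached from a single loop that has no entrance (Proposition~\ref{necessary}). We call such graphs \emph{rooted}. Conversely, the algebra of a rooted graph with more than one loop is a quantization of every bundle that has the same pointed equivariant K-theory (Theorem~\ref{pairs}).

The main result is Theorem~\ref{main}. It says that a circle bundle with rational Euler class $c$ over a connected finite CW complex $X$ other than a point has a graph quantization if and only if $K^1(X)=0$, the group $K^0(X)$ is torsion free, and
\begin{equation*}
c^n\neq 0\quad\text{and}\quad c^n\cup H^{>0}(X;\Q)=0\qquad\text{for some }n\geq 1.
\end{equation*}
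For a closed oriented manifold, the last condition means that a power of $c$ is a non-zero class of top degree. This is the cohomological form of the statement that $c$ is a symplectic class and $P$ is its Boothby--Wang contact manifold \cite{bw58}. Thus we obtain graph quantizations of the prequantum bundles over flag manifolds, projective toric manifolds, and simply connected symplectic four-manifolds, including K3 surfaces. On the other hand, the bundle $S^3\times S^2\to S^2\times S^2$ has none. We also settle uniqueness (Theorem~\ref{unique}). When a graph quantization exists, its fiber is unique up to equivariant isomorphism exactly when $P$ is a rational homology sphere. In particular, the Vaksman--Soibelman sphere is the only graph algebra that quantizes the Hopf fibration.

The existence proof is an induction on the loops of the graph. Removing a loop presents the graph algebra as a one-surjective pullback, and we lift an equivariant asymptotic morphism along it. We use the unsuspended E-theory of Dadarlat and Loring \cite{d93,dl94}, their multicoefficient theorem \cite{dl96}, and Voiculescu's theorem \cite{v76}. The lifting of null-homotopic asymptotic morphisms by quasicentral approximate units is a known device (cf.\ \cite{ch90,s23}). The index argument in the uniqueness proof is adapted from the computation of Ext by Cuntz and Krieger \cite{ck80}. Note that our quantizations are deformations in the sense of Connes and Higson \cite{ch90}. We make no claim about Poisson brackets, and we do not treat non-free actions.

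Section~2 fixes the definitions and states the results we quote. In Section~3, we decompose the algebras of rooted graphs into pullbacks and determine the range of their equivariant K-theory. Section~4 shows that only rooted graphs occur in graph quantizations, and Section~5 contains the lifting argument. The main theorems are proved in Section~6, and Section~7 applies them to symplectic manifolds, spheres and lens spaces.

\section{Graph algebras and quantizations}

\subsection{Equivariant K-theory}
A \emph{$\T$-algebra} is a C*-algebra $B$ with a continuous action $\gamma$ of the circle group $\T$. An element $b$ has degree $k$ if $\gamma_z(b)=z^kb$ for all $z$. The groups $K_*^\T(B)\cong K_*(B\rtimes\T)$ are modules over the representation ring $R=\Z[\sigma,\sigma^{-1}]$. We choose the generator $\sigma$ so that
\begin{equation}\label{sigma}
[w^*w]=\sigma[ww^*]
\end{equation}
for every partial isometry $w$ of degree one in a matrix algebra over $B$, and we put $N:=\sigma-1$. A \emph{pointed module} is an $R$-module with a chosen element. For unital $B$, we point $K_0^\T(B)$ by $[1]$. Takai duality and the Pimsner--Voiculescu sequence give a natural exact sequence (see \cite[Chapters~10 and~11]{b98})
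\begin{equation}\label{gysin}
K_1^\T(B)\longrightarrow K_1(B)\longrightarrow K_0^\T(B)\stackrel{N}{\longrightarrow}K_0^\T(B)\longrightarrow K_0(B)\longrightarrow K_1^\T(B),
\end{equation}
in which the maps from $K_i^\T(B)$ to $K_i(B)$ forget the action. If $\pi\colon B\to D$ is a $*$-homomorphism to a C*-algebra with no action, then $\pi_*$ also denotes the composite $K_0^\T(B)\to K_0(B)\to K_0(D)$. We let $\T$ act on $C(\T,D)$ by translation. Evaluation at $1$ then identifies $K_*^\T(C(\T,D))$ with $K_*(D)$, and $\sigma$ acts as the identity.

Put $K_*(B;\Z/m):=K_*(B\otimes\mathcal{O}_{m+1})$ for $m\geq2$, and $K_*(B;\Z/0):=K_*(B)$. We call $B$ \emph{even} if $K_1^\T(B)=0$ and $K_0^\T(B)$ is torsion free. In this case, the K\"unneth formula gives $K_1^\T(B\otimes\mathcal{O}_{m+1})=0$ and $K_0^\T(B\otimes\mathcal{O}_{m+1})=K_0^\T(B)/m$. Hence \eqref{gysin} yields isomorphisms
\begin{equation}\label{modm}
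K_1(B;\Z/m)\cong\ker\big(N\colon K_0^\T(B)/m\to K_0^\T(B)/m\big),\qquad m=0,2,3,\dots,
\end{equation}
which are natural for equivariant $*$-homomorphisms of even algebras.

\subsection{Graph C*-algebras}
We use the conventions of \cite{ht26}. For a graph $E=(E^0,E^1,s,t)$, the algebra $C^*(E)$ is the universal C*-algebra generated by mutually orthogonal projections $P_v$, $v\in E^0$, and partial isometries $S_e$, $e\in E^1$, with mutually orthogonal ranges, such that
\begin{equation*}
S_e^*S_e=P_{t(e)},\qquad S_eS_e^*\leq P_{s(e)},\qquad P_v=\sum_{s(e)=v}S_eS_e^*\quad\text{if }0<|s^{-1}(v)|<\infty.
\end{equation*}
It is the closed span of the elements $S_\mu S_\nu^*$, where $\mu$ and $\nu$ are finite paths. It always carries the gauge action, for which $P_v$ has degree zero and $S_e$ has degree one. We say that $v$ \emph{reaches} $w$ if there is a path, possibly of length zero, from $v$ to $w$.

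Let $E$ be finite and without sinks. We recall some standard facts (see \cite[Chapters~4 and~7]{r05}). A set $S\subseteq E^0$ is hereditary and saturated when a vertex lies in $S$ if and only if all edges that it emits end in $S$. Then the subgraph $E'$ spanned by $E^0\setminus S$ is admissible in the sense of \cite{ht26}, and there is an equivariant surjection $C^*(E)\to C^*(E')$ whose kernel is generated by the $P_v$, $v\in S$. All gauge-invariant ideals arise in this way, so there are finitely many of them. Furthermore, $K_1^\T(C^*(E))=0$, and $K_0^\T(C^*(E))$ is the $R$-module with generators $[v]:=[P_v]$ and relations
\begin{equation}\label{kgraph}
\sigma[v]=\sum_{w\in E^0}A_{vw}[w].
\end{equation}
Here $A_{vw}$ is the number of edges from $v$ to $w$. Equivalently, $K_0^\T(C^*(E))$ is the direct limit of the group of integer row vectors under right multiplication by $A$. Thus $\sum_va_v[v]=0$ if and only if $aA^k=0$ for large $k$. In particular, $C^*(E)$ is even.

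\subsection{Quantizations and asymptotic morphisms}
Throughout the paper, $X$ is a connected finite CW complex with more than one point, and $P\to X$ is a principal $\T$-bundle. The space $P$ is compact, metrizable and path connected. We have $K_*^\T(C(P))=K^*(X)$, and $\sigma$ acts as multiplication by a line bundle whose first Chern class $c\in H^2(X;\Q)$ is, up to sign, the Euler class of $P$. The rank $\rk\colon K^0(X)\to\Z$ has a nilpotent kernel. Therefore $N$ is nilpotent on $K^0(X)$, and elements of non-zero rank are invertible in $K^0(X)\otimes\Q$.

\begin{definition}\label{quant}
A \emph{quantization} of $P$ with fiber a $\T$-algebra $B$ is a unital continuous $C[0,1]$-algebra $\cA$ with a $C[0,1]$-linear action of $\T$, together with equivariant identifications of its fiber at $1$ with $C(P)$ and of its restriction to $[0,1)$ with the trivial field $C_0([0,1),B)$. It is \emph{flat} if all evaluation maps induce isomorphisms on $K_*^\T$. A \emph{graph quantization} is a flat quantization whose fiber is a graph C*-algebra with its gauge action.
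\end{definition}

For a $\T$-algebra $B$, let $C_b(B)$ be the algebra of those bounded continuous functions $f\colon[0,1)\to B$ for which $z\mapsto\gamma_z\circ f$ is continuous in the supremum norm. Put
\begin{equation*}
\As B:=C_b(B)/C_0([0,1),B).
\end{equation*}
An algebra with no specified action is given the trivial one. An \emph{asymptotic morphism} from $C$ to $B$ is a $*$-homomorphism $\varphi\colon C\to\As B$ \cite{ch90}. Its composite with a $*$-homomorphism $\pi$ defined on $B$ is denoted by $\pi\varphi$. It is \emph{null-homotopic} if it equals $\ev_1h$ for some $h\colon C\to\As C_0((0,1],B)$. Put
\begin{equation*}
\cA_\varphi:=\{(a,f)\in C\oplus C_b(B)\mid f\text{ represents }\varphi(a)\}.
\end{equation*}
The projection $\cA_\varphi\to C$ is onto and has the contractible kernel $C_0([0,1),B)$. Inverting it in K-theory and composing with $(a,f)\mapsto f(0)$ defines the usual map $\varphi_*$. This works with coefficients, and also for $K_*^\T$ when $\varphi$ is equivariant.

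We call $\varphi$ \emph{faithful} if $\lim_{q\to1}\|f(q)\|=\|a\|$ for all $(a,f)\in\cA_\varphi$. Restricting the sections of a quantization to $[0,1)$ gives a faithful unital equivariant asymptotic morphism $\varphi\colon C(P)\to\As B$. Conversely, for such a $\varphi$, the algebra $\cA_\varphi$ is a quantization. It is flat if and only if $\varphi_*\colon K^*(X)\to K_*^\T(B)$ is bijective.

We quote two results. All Hilbert spaces are separable, $\cK$ denotes the compact operators, and $\kappa\colon\cB(H)\to\cQ(H)$ is the quotient map onto the Calkin algebra.

\begin{theorem}[Voiculescu \cite{v76}]\label{voic}
Let $\pi$ and $\pi_0$ be unital representations of a separable C*-algebra $C$. If $\pi_0$ vanishes on $\pi^{-1}(\cK)$, then there is a unitary $W$ such that $W\pi(b)W^*-\pi(b)\oplus\pi_0(b)$ is compact for all $b$. Consequently, if $\tau\colon C\to\cQ(H)$ is unital and injective, then, for every unital representation $\pi_0$, the maps $\tau$ and $\tau\oplus\kappa\pi_0$ are conjugate by a unitary of Hilbert spaces.
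\end{theorem}

\begin{theorem}[Dadarlat, Loring]\label{dl}
Let $J:=C_0(Y\setminus\{y\})$, where $Y$ is a compact connected metrizable space with finitely generated K-theory, and let $D$ be a separable C*-algebra.
\begin{enumerate}
\item If $\psi\colon J\to\As D$ induces zero on $K_*(\,\cdot\,;\Z/m)$ for $m=0,2,3,\dots$, then $\psi\otimes e_{11}\colon J\to\As(D\otimes\cK)$ is null-homotopic.
\item Every homomorphism $K_0(J)\to\Z$ is induced by an asymptotic morphism $J\to\As\cK$.
\end{enumerate}
\end{theorem}
\noindent
Indeed, by \cite{d93,dl94}, the homotopy classes of asymptotic morphisms from $J$ to $D\otimes\cK$ form the group $E(J,D)$, which equals $KK(J,D)$ because $J$ is nuclear \cite{ch90}. As $K_*(J)$ is finitely generated, an element of this group is determined by its action on K-theory with coefficients \cite{dl96}. This gives (1), and (2) follows from the universal coefficient theorem. By \eqref{gysin}, the theorem applies to $Y=P$.

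\section{Rooted graphs}

\begin{definition}
A \emph{loop vertex} is the base of a loop. A graph $E$ is \emph{rooted} if
\begin{enumerate}
\item[(R1)] $E$ is finite and has no sinks,
\item[(R2)] every closed path is a power of a single loop,
\item[(R3)] some loop vertex $o$, called the \emph{root}, reaches all loop vertices and receives no edge other than its loop.
\end{enumerate}
\end{definition}
\noindent
Under (R1) and (R2), every vertex reaches a loop vertex, every loop vertex $v$ carries exactly one loop $\ell_v$, and reachability is a partial order. We call a loop vertex \emph{terminal} if it reaches no other loop vertex, and \emph{initial} if no other loop vertex reaches it. A rooted graph with only one loop consists of this loop alone, and its algebra is $C(\T)$. For any rooted graph, let $\chi$ be the character of $C^*(E)$ that sends $P_o$ and $S_{\ell_o}$ to $1$ and all other generators to $0$.

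\subsection{Removing a loop}
\begin{lemma}\label{ideal}
Let $E$ satisfy {\rm(R1)} and {\rm(R2)}, and let $v$ be a terminal loop vertex. Let $S$ be the set of vertices that reach no loop vertex other than $v$, and let $\Lambda$ be the set of paths that end at $v$ and do not contain $\ell_v$. Then $S$ is hereditary and saturated, and the corresponding ideal $I$ is equivariantly isomorphic to $C(\T,\cK(\ell^2\Lambda))$. Under this isomorphism, $P_v$ is a constant projection of rank one.
\end{lemma}
\begin{proof}
Clearly, $S$ is hereditary. If all edges emitted by $w$ end in $S$, then $w$ is not a loop vertex other than $v$, so $w\in S$. By (R2), the vertex $v$ emits only $\ell_v$, and all sufficiently long paths starting in $S$ end at $v$. Hence $I$ is generated by $P_v$. The element $U:=S_{\ell_v}$ is a unitary in the corner of $P_v$. It has degree one, so its spectrum is $\T$. The ideal $I$ is the closed span of the $S_\mu U^kS_\nu^*$, where $\mu,\nu\in\Lambda$ and $k\in\Z$, and we have $S_\mu^*S_\nu=\delta_{\mu\nu}P_v$. The desired isomorphism is $S_\mu U^kS_\nu^*\mapsto z^{k+|\mu|-|\nu|}e_{\mu\nu}$.
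\end{proof}

Given a $\T$-algebra $B'$, a $*$-homomorphism $\tau\colon B'\to C$, and a surjective $*$-homomorphism $\beta\colon D\to C$, we form the one-surjective pullback of $\T$-algebras
\begin{equation}\label{pullback}
B(\tau,\beta):=\{(b,f)\in B'\oplus C(\T,D)\mid \beta(f(z))=\tau(\gamma_z(b))\text{ for all }z\in\T\}.
\end{equation}

Now let $E$ be rooted with at least two loops, and let $v$ be a terminal loop vertex. Then $v\neq o$, and the subgraph $E'$ spanned by $E^0\setminus S$ is rooted and has one loop fewer. We put
\begin{equation*}
B:=C^*(E),\qquad B':=C^*(E'),\qquad H:=\ell^2\Lambda,
\end{equation*}
and let $\rho\colon B\to B'$ be the quotient map. The character $\chi$ of $B$ is the composite of $\rho$ with the character $\chi$ of $B'$. Evaluation at $1\in\T$ extends from $I$ to a unital representation $\pi\colon B\to\cB(H)$. For $e\neq\ell_v$, the operator $\pi(S_e)$ sends $\delta_\mu$ to $\delta_{e\mu}$ if $t(e)=s(\mu)$, and to $0$ otherwise. Since $\pi(I)=\cK(H)$, there is a unital $*$-homomorphism $\tau\colon B'\to\cQ(H)$ with $\tau\rho=\kappa\pi$. The map $b\mapsto(\rho(b),\,z\mapsto\pi(\gamma_z(b)))$ is an isomorphism on $I$ and the identity on the quotient $B'$. It therefore identifies $B$ with $B(\tau,\kappa)$, that is,
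\begin{equation}\label{square}
\begin{gathered}
\xymatrix@R=6mm{
&C^*(E)\ar[dl]_{\rho}\ar[dr]&\\
C^*(E')\ar[dr]&&C(\T,\cB(H))\ar[dl]\\
&C(\T,\cQ(H))&
}
\end{gathered}
\end{equation}
is a pullback diagram of $\T$-algebras. As $K_1^\T$ vanishes for $I$ and for $B'$, we also have an exact sequence
\begin{equation}\label{ses}
0\longrightarrow\Z[v]\longrightarrow K_0^\T(B)\stackrel{\rho_*}{\longrightarrow}K_0^\T(B')\longrightarrow0,
\end{equation}
where $\Z[v]=K_0^\T(I)$ is infinite cyclic and $N[v]=0$. By induction, the algebra of a rooted graph is of type~I, and its group $K_0^\T$ is free abelian, of rank equal to the number of loops, with $N$ nilpotent.

\begin{lemma}\label{essential}
The character $\chi$ vanishes on $\pi^{-1}(\cK(H))$. If $v$ is the only terminal loop vertex, then $\tau$ is injective.
\end{lemma}
\begin{proof}
Let $w\neq v$ be a loop vertex that reaches $v$. Choose $\lambda\in\Lambda$ starting at $w$. For $z\in\T$, the unit vectors
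\begin{equation*}
\xi_k(w,z):=k^{-1/2}\sum_{i=k+1}^{2k}z^{-i}\delta_{\ell_w^i\lambda}
\end{equation*}
tend weakly to zero, and $\|(\pi(S_{\ell_w})-z)\xi_k(w,z)\|\to0$.

Put $\xi_k:=\xi_k(o,1)$. If a path $\nu$ is a power of $\ell_o$, possibly the vertex $o$, then $\pi(S_\nu^*)\xi_k-\xi_k\to0$. Otherwise, $\pi(S_\nu^*)\xi_k=0$ for $k\geq|\nu|$. Hence $\langle\pi(b)\xi_k,\xi_k\rangle\to\chi(b)$ for $b=S_\mu S_\nu^*$, and so for all $b\in B$. The limit is zero when $\pi(b)$ is compact.

If $v$ is the only terminal loop vertex, then every loop vertex reaches it. By the first paragraph, the spectrum of $\tau(S_{\ell_w})$ contains $\T$ for every loop of $E'$. Moreover, every vertex of $E'$ reaches a loop of $E'$, so it is the source of infinitely many paths in $\Lambda$, and its projection is not killed by $\tau$. A $*$-homomorphism with these two properties is injective by Szyma\'nski's general Cuntz--Krieger uniqueness theorem \cite{s02}.
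\end{proof}

\subsection{The K-theory of rooted graphs}
\begin{definition}
A pointed module $(M,e)$ is \emph{rooted of depth $n\geq0$} if $M$ is a finitely generated free abelian group, $e\neq0$, and
\begin{equation*}
N^{n+1}M=0,\qquad M=\Z e\oplus\ker N^n.
\end{equation*}
\end{definition}
\noindent
The depth is the largest $n$ with $N^ne\neq0$. It is zero if and only if $M$ has rank one.

\begin{proposition}\label{rootedk}
If $E$ is a rooted graph, then $(K_0^\T(C^*(E)),[1])$ is a rooted module. If $n$ is its depth, then $\ker N^n=\ker\chi_*$.
\end{proposition}
\begin{proof}
Since $N$ is nilpotent, $\sigma^{-1}$ acts as a polynomial in $\sigma$, so the classes $[v]$ span $K_0^\T(C^*(E))$ over $\Z$. As $\chi_*[v]=\delta_{v,o}$, the kernel of $\chi_*$ is spanned by the $[v]$ with $v\neq o$.

By (R2), the matrix $A$ is triangular in a suitable order, with diagonal entries $0$ and $1$. Hence, for large $k$, the entries of $A^k$ are polynomials in $k$, with non-negative values. Let $p_v(k)$ be the sum of the row of $v$, that is, the number of paths of length $k$ starting at $v$. Its degree $d(v)$ is the largest degree of an entry in this row. Multiplication by $A-1$ is the difference operator in $k$, so
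\begin{equation*}
N^j[v]=0\quad\Longleftrightarrow\quad j>d(v).
\end{equation*}
Let $w\neq o$ be a loop vertex, and let $\lambda$ be a shortest path from $o$ to $w$. Counting the paths that begin with $\ell_o^{k-i}\lambda$ gives $p_o(k+|\lambda|)\geq\sum_{i=0}^kp_w(i)$. Thus $d(o)>d(w)$. If $v$ is not a loop vertex, then the identity $p_v(k+1)=\sum_{s(e)=v}p_{t(e)}(k)$ shows that $d(v)=d(t(e))$ for some edge $e$ emitted by $v$. Following such edges, we arrive at a loop vertex other than $o$. Therefore $d(v)<n:=d(o)$ for all $v\neq o$. It follows that $N^{n+1}=0$, that $N^n$ kills $\ker\chi_*$, and that $N^n[o]\neq0$. Since the module is torsion free and $\chi_*[1]=1$, both claims follow.
\end{proof}

The converse is the source of all our examples.

\begin{proposition}\label{range}
Every rooted module $(M,e)$ is isomorphic to $(K_0^\T(C^*(E)),[1])$ for a rooted graph $E$ with a loop at every vertex. If $M$ has depth $n$ and rank greater than $n+1$, then the algebras of such graphs fall into infinitely many equivariant isomorphism classes.
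\end{proposition}
\begin{proof}
Put $F_j:=\ker N^{n+1-j}$ for $0\leq j\leq n+1$. Then $F_0=M$, $F_{n+1}=0$, the quotients $F_j/F_{j+1}$ are free abelian, and $N$ induces injections $F_{j-1}/F_j\to F_j/F_{j+1}$ for $1\leq j\leq n$. For $j=0,\dots,n$, we construct a basis $V_0\sqcup\dots\sqcup V_j$ of $M/F_{j+1}$ such that
\begin{enumerate}
\item $V_i\cup\dots\cup V_j$ is a basis of $F_i/F_{j+1}$ for every $i\leq j$,
\item for $b\in V_i$, we have $Nb=\sum a_{bb'}b'$, where $b'$ runs over $V_{i+1}\cup\dots\cup V_j$ and all $a_{bb'}$ are positive integers,
\item the sum of all basis vectors is the class of $e$.
\end{enumerate}
For $j=0$, take the class of $e$.

Suppose that such a basis of $M/F_j$ is given, where $j\geq1$. Put $G:=F_j/F_{j+1}$, and note that $N$ kills $G$ in $M/F_{j+1}$. Lift each basis vector $b$ to $\tilde b\in M/F_{j+1}$, and put
\begin{equation*}
y_b:=N\tilde b-\sum_{b'}a_{bb'}\tilde b'\in G.
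\end{equation*}
For $b\in V_{j-1}$, the sum is empty. These vectors $y_b$ do not depend on the lifts, and they are linearly independent. Hence there is a basis $g_1,\dots,g_r$ of $G$ in which all of them have a positive first coordinate. Now subtract $lg_1$ from all lifts, where $l$ is a positive integer. This adds $l\big(\sum_{b'}a_{bb'}\big)g_1$ to $y_b$, and the coefficient is positive for $b\notin V_{j-1}$. So, for large $l$, every $y_b$ has a positive first coordinate. For a positive integer $L$, put
\begin{equation}\label{wide}
V_j:=\{g_1-L(g_2+\dots+g_r),\;g_2,\;\dots,\;g_r\}.
\end{equation}
In this basis, the vector $\sum_ix_ig_i$ has the coordinates $x_1,\,x_2+Lx_1,\,\dots,\,x_r+Lx_1$. For large $L$, all coordinates of all $y_b$ are positive. Thus the lifts together with $V_j$ satisfy (1) and (2), and the old numbers $a_{bb'}$ are unchanged. Finally, we achieve (3) by adding an element of $G$ to the lift of the only vector in $V_0$. This changes no $y_b$, and completes the induction.

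Let $E^0$ be the resulting basis of $M$. Draw one loop at each vertex and $a_{bb'}$ edges from $b$ to $b'$. This graph is rooted, and its adjacency matrix is invertible over $\Z$. By \eqref{kgraph}, (2) and (3), the assignment $[b]\mapsto b$ is an isomorphism of pointed modules.

If the rank of $M$ exceeds $n+1$, then $r\geq2$ at some step $j$. Increasing $L$ in \eqref{wide} makes $a_{bb'}$ arbitrarily large for some $b\in V_{j-1}$ and $b'\in V_j$. The sets $S_2:=\{b\}\cup V_j\cup\dots\cup V_n$ and $S_1:=S_2\setminus\{b,b'\}$ are hereditary and saturated. The kernels of the maps on $K_0^\T$ induced by the two corresponding quotient maps are $\Z S_2$ and $\Z S_1$. The cokernel of $N$ on $\Z S_2/\Z S_1$ is $\Z\oplus\Z/a_{bb'}$. A fixed algebra has finitely many pairs of gauge-invariant ideals, so it produces only finitely many such groups. Hence infinitely many equivariant isomorphism classes occur.
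\end{proof}

\section{From quantizations to rooted graphs}

\begin{lemma}\label{matrix}
Every unital asymptotic morphism $\psi\colon C(P)\to\As M_m(\C)$ induces $m$ times the rank on $K^0(P)$.
\end{lemma}
\begin{proof}
Let $p$ be a projection in a matrix algebra over $C(P)$. By functional calculus, $\psi(p)$ has a representative that is projection valued near $q=1$. There its rank is constant and equal to $\psi_*[p]$. Compose $\psi$ with the map $\As M_m(\C)=M_m(\As\C)\to M_m(\C)$ given by a character of $\As\C$. We obtain a unital representation of $C(P)$ on $\C^m$ in which $p$ has the same rank. Such a representation is a sum of $m$ point evaluations, and $P$ is connected.
\end{proof}

\begin{proposition}\label{necessary}
Let $E$ be any graph. If $C^*(E)$ is the fiber of a graph quantization of $P$, then $E$ is rooted and has at least two loops.
\end{proposition}
\begin{proof}
Let $\varphi\colon C(P)\to\As C^*(E)$ be the associated asymptotic morphism. By averaging over $\T$, the image of a homogeneous element has a representative whose values are homogeneous of the same degree.

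(R1). Local trivializations of $P$ and a partition of unity give finitely many $a_i\in C(P)$ of degree one with $\sum_ia_ia_i^*=1$. Evaluating their representatives close to $q=1$, we obtain $b_i\in C^*(E)$ of degree one such that $b:=\sum_ib_ib_i^*$ is invertible. For a finite set $F\subseteq E^1$, consider the projection $p_F:=\sum_{e\in F}S_eS_e^*$. Each $b_i$ lies in the closed span of the $S_\mu S_\nu^*$ with $|\mu|\geq1$, so $p_Fb\to b$ as $F$ increases. Hence $p_F\to1$ in norm, and $p_F=1$ for some $F$. It follows that $E^1=F$ and that every vertex emits an edge.

(R2). By flatness, $N$ is nilpotent on $K_0^\T(C^*(E))$. Thus the only non-zero eigenvalue of $A$ is $1$. A strongly connected component of $E$ that contains an edge has an irreducible integer adjacency matrix of spectral radius one, so it is a single cycle. If this cycle has length $l$, then all $l$-th roots of unity are eigenvalues of $A$. Hence $l=1$.

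(R3). Let $o$ be an initial loop vertex. The vertices that reach $o$ span an admissible subgraph whose only loop is $\ell_o$. By Lemma~\ref{ideal}, its algebra is $C(\T,M_m(\C))$, where $m$ is the finite number of paths that end at $o$ and do not contain $\ell_o$. Evaluating at $1$, we get a unital representation $\pi_o\colon C^*(E)\to M_m(\C)$. It sends $P_o$ to a projection of rank one, and it kills $P_w$ if $w$ does not reach $o$. By Lemma~\ref{matrix},
\begin{equation*}
(\pi_o)_*\varphi_*=m\cdot\rk\quad\text{on }K^0(X).
\end{equation*}
Since $\varphi_*$ is onto and $(\pi_o)_*[o]=1$, we have $m=1$. So $o$ receives no edge other than $\ell_o$. Moreover, $(\pi_o)_*=\rk\circ\,\varphi_*^{-1}$ does not depend on $o$. If $o'$ were another initial loop vertex, we would get $1=(\pi_o)_*[o]=(\pi_{o'})_*[o]=0$. Thus $o$ is the only initial loop vertex, and it reaches all the others.

Finally, suppose that $E$ has only one loop. Then the elements of degree zero in $C^*(E)=C(\T)$ are scalars. Choose non-zero $a,a'\in C(X)$ with $aa'=0$. Their scalar-valued representatives satisfy $f(q)f'(q)\to0$, whereas faithfulness gives $|f(q)f'(q)|\to\|a\|\|a'\|>0$. This is a contradiction.
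\end{proof}

\section{Lifting asymptotic morphisms along pullbacks}

\subsection{Two lifting lemmas}
The first lemma turns an equivariant lifting problem into a non-equivariant one.

\begin{lemma}\label{glue}
In the setting of \eqref{pullback}, let $\varphi'\colon C(P)\to\As B'$ be equivariant, and let $\Psi\colon C(P)\to\As D$ satisfy $\beta\Psi=\tau\varphi'$. Then there is an equivariant asymptotic morphism $\varphi\colon C(P)\to\As B(\tau,\beta)$ whose composites with $(b,f)\mapsto b$ and $(b,f)\mapsto f(1)$ are $\varphi'$ and $\Psi$, respectively. It is unital if all the data are.
\end{lemma}
\begin{proof}
The functor $\As$ preserves one-surjective pullbacks. Indeed, if two representatives agree in the common target up to a function vanishing at $q=1$, then we can lift this function along the surjection to a function vanishing at $q=1$ and subtract it. Next, the continuity condition in the definition of $C_b$ says exactly that $C_b(C(\T,D))=C(\T,C_b(D))$. Hence $\As C(\T,D)=C(\T,\As D)$, and likewise for $C$. Under these identifications, put $\varphi(a):=\big(\varphi'(a),\,z\mapsto\Psi(\gamma_z(a))\big)$.
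\end{proof}

\begin{lemma}\label{lift}
If $J$ is separable and $\psi\colon J\to\As\cQ(H)$ is null-homotopic, then $\psi=\kappa\Psi$ for some asymptotic morphism $\Psi\colon J\to\As\cB(H)$.
\end{lemma}
\begin{proof}
We have $\psi=\ev_1h$, where $h\colon J\to\As CD$ and $CD:=C_0((0,1],D)$ for a separable C*-subalgebra $D\subseteq\cQ(H)$. Let $(u_r)_{r\in[0,1)}$ be a norm-continuous approximate unit of $\cK(H)$ that is quasicentral for $\kappa^{-1}(D)$. For $g\in C_0(0,1]$ and compact $x$, we have $g(1-u_r)x\to0$. Therefore
\begin{equation*}
g\otimes\kappa(x)\longmapsto\big[r\mapsto g(1-u_r)x\big],\qquad x\in\kappa^{-1}(D),
\end{equation*}
defines an asymptotic morphism $\Theta\colon CD\to\As\cB(H)$, and $\kappa\Theta=\ev_1$.

We compose $\Theta$ and $h$ as in \cite{ch90}. By the Bartle--Graves theorem, they have representatives $\Theta_r$ and $h_q$ that are continuous as maps into $C_b$. Then, as $r\to1$ and uniformly on compact subsets of $CD$, the maps $\Theta_r$ become linear, multiplicative, $*$-preserving and contractive, and $\kappa\Theta_r\to\ev_1$. Let $J_0$ be a countable dense $*$-subalgebra of $J$ over $\Q(i)$. For a finite set $F\subseteq J_0$ and $q_0<1$, the set $\{h_q(a)\mid a\in F,\ q\leq q_0\}$ is compact. Hence, if a continuous function $r(q)$ tends to $1$ sufficiently fast, the formula $\Psi(a):=[q\mapsto\Theta_{r(q)}(h_q(a))]$ defines a contractive $*$-homomorphism on $J_0$ with $\kappa\Psi=\psi$. Extend it to $J$ by continuity.
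\end{proof}

\subsection{Realizing maps on K-theory}
Fix a point $p\in P$, and put $J:=C_0(P\setminus\{p\})$. For an asymptotic morphism $\eta\colon J\to\As\cK$, let $\eta^+\colon C(P)\to\As\cK^+$ be its unital extension, where $\cK^+:=\cK+\C1$.

\begin{lemma}\label{faithful}
Every homomorphism $K_0(J)\to\Z$ is induced by some $\eta\colon J\to\As\cK$ for which $\eta^+$ is faithful.
\end{lemma}
\begin{proof}
Let $(p_k)_{k\geq1}$ be dense in $P$. Choose paths $g_k\colon[0,1)\to P$ with $g_k(q)=p$ for $q\leq1-1/k$ and $g_k(q)=p_k$ for $q\geq1-1/(k+1)$. The diagonal operators $\mathrm{diag}\big(a(g_k(q))\big)_k$ define a continuous path of $*$-homomorphisms $J\to\cK$ that starts at zero. The resulting asymptotic morphism induces zero on K-theory, and its unital extension is faithful. Take its direct sum with the asymptotic morphism from Theorem~\ref{dl}(2).
\end{proof}

\begin{proposition}\label{realize}
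Assume that $K^1(X)=0$ and that $K^0(X)$ is torsion free. Let $E$ be a rooted graph, and let $\theta\colon K^0(X)\to K_0^\T(C^*(E))$ be an $R$-linear map such that $\theta(1)=[1]$ and $\chi_*\theta=\rk$. Then there is a unital equivariant asymptotic morphism $\varphi\colon C(P)\to\As C^*(E)$ with
\begin{equation*}
\varphi_*=\theta\qquad\text{and}\qquad\chi\varphi=\ev_p.
\end{equation*}
If $E$ has at least two loops, then $\varphi$ can be chosen faithful.
\end{proposition}
\begin{proof}
We use induction on the number of loops. If there is one loop, then $\chi_*$ is bijective, and we take the restriction $C(P)\to C(\T)$ to the orbit of $p$. Otherwise, we use the pullback \eqref{square}. By induction, there is a unital equivariant $\varphi'\colon C(P)\to\As B'$ with $\varphi'_*=\rho_*\theta$ and $\chi\varphi'=\ev_p$.

\emph{Step 1: The obstruction vanishes.}
We claim that $\tau\varphi'$ induces zero on $K_*(\,\cdot\,;\Z/m)$ for all $m$. In degree zero, this holds because $K_0(\cQ(H))=0$ and $K_1(\cQ(H))=\Z$, so that $K_0(\cQ(H);\Z/m)=0$. For degree one, note that the algebras $C(P)$, $\cA_{\varphi'}$, $B$ and $B'$ are even. By \eqref{modm}, the map $\varphi'_*$ on $K_1(\,\cdot\,;\Z/m)$ is the restriction of $\rho_*\theta$, reduced modulo $m$, to the kernel of $N$. Since $\theta$ commutes with $N$, its image lies in $\rho_*K_1(B;\Z/m)$. Now $\tau\rho=\kappa\pi$ factors through $\cB(H)$, whose K-theory vanishes with all coefficients. This proves the claim.

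The groups $K_*(C(P);\Z/m)$ are countable, and K-theory commutes with direct limits. So the claim remains true with $\cQ(H)$ replaced by a suitable separable C*-subalgebra containing $\tau(B')$. Put $\psi:=\tau\varphi'|_J$. By Theorem~\ref{dl}(1), the asymptotic morphism $\psi\otimes e_{11}$ from $J$ to $\cQ(H)\otimes\cK$ is null-homotopic.

\emph{Step 2: A family of lifts.}
Put $H_1:=H\otimes\ell^2$ and $H_0:=\ell^2$. By Lemma~\ref{essential} and Theorem~\ref{voic}, there is a unitary $W\colon H\to H_1\oplus H_0$ such that, modulo compact operators,
\begin{equation*}
W\pi(b)W^*\equiv\big(\pi(b)\otimes e_{11}+\chi(b)\,1\otimes(1-e_{11})\big)\oplus\chi(b)1,\qquad b\in B.
\end{equation*}
The first summand induces a unital $*$-homomorphism $\tau_1\colon B'\to\cQ(H_1)$. As $\chi\varphi'$ vanishes on $J$, the restriction $\tau_1\varphi'|_J$ is the composite of $\psi\otimes e_{11}$ with the natural map $\cQ(H)\otimes\cK\to\cQ(H_1)$. It is therefore null-homotopic. We lift it by Lemma~\ref{lift} and extend the lift unitally. This gives a unital $\Psi\colon C(P)\to\As\cB(H_1)$ with $\kappa\Psi=\tau_1\varphi'$.

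Let $\varepsilon\colon\cK(H_0)^+\to\C$ be the scalar part, and form the pullback
\begin{equation*}
B_1:=B(\tau_1\oplus\chi,\;\kappa\oplus\varepsilon),\qquad\kappa\oplus\varepsilon\colon\cB(H_1)\oplus\cK(H_0)^+\longrightarrow\cQ(H_1)\oplus\C.
\end{equation*}
We write its elements as triples $(b,f_1,f_0)$. The formula $j(b,f_1,f_0):=(b,W^*(f_1\oplus f_0)W)$ defines a unital equivariant embedding $j\colon B_1\to B(\tau,\kappa)=B$. For every $\eta\colon J\to\As\cK(H_0)$, we have $\varepsilon\eta^+=\ev_p=\chi\varphi'$. Hence Lemma~\ref{glue}, applied to $\varphi'$ and $\Psi\oplus\eta^+$, gives a unital equivariant asymptotic morphism $\varphi_\eta\colon C(P)\to\As B_1$ with $\rho j\varphi_\eta=\varphi'$.

\emph{Step 3: The dependence on $\eta$.}
The map $r(b,f_1,f_0):=(b,f_1,\varepsilon(f_0)1)$ is an idempotent equivariant endomorphism of $B_1$, and $r\varphi_\eta=\varphi_0$. Its kernel is $C(\T,\cK(H_0))$. So, for $y\in K_0^\T(B_1)$, the difference $y-r_*y$ belongs to $K_0^\T(\ker r)=\Z$. This integer can be read off by applying the $*$-homomorphism $\omega(b,f_1,f_0):=f_0(1)$, and $\omega\varphi_\eta=\eta^+$. Also, $j_*$ sends the positive generator of $K_0^\T(\ker r)$ to $[v]$. For $x\in K^0(X)$, let $\bar x\in K_0(J)$ be the pullback of $x-\rk(x)1$ to $P$. We have shown that
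\begin{equation}\label{change}
(j\varphi_\eta)_*(x)=(j\varphi_0)_*(x)+\eta_*(\bar x)\,[v].
\end{equation}

\emph{Step 4: The choice of $\eta$.}
The maps $\theta$ and $(j\varphi_0)_*$ have the same composite with $\rho_*$. By \eqref{ses}, their difference has the form $x\mapsto\lambda(x)[v]$, where $\lambda\colon K^0(X)\to\Z$. Both maps are $R$-linear and send $1$ to $[1]$, so $\lambda N=0$ and $\lambda(1)=0$. As $K^1(X)=0$, the sequence \eqref{gysin} gives $K^0(P)=K^0(X)/NK^0(X)$. Hence $\lambda(x)=\bar\lambda(\bar x)$ for a homomorphism $\bar\lambda\colon K_0(J)\to\Z$. Choose $\eta$ for $\bar\lambda$ by Lemma~\ref{faithful}, and put $\varphi:=j\varphi_\eta$.

By \eqref{change}, we have $\varphi_*=\theta$. Moreover, $\chi\varphi=\chi\varphi'=\ev_p$. Finally, if $f$ represents $\varphi_\eta(a)$, then $\omega\circ f$ represents $\eta^+(a)$, so
\begin{equation*}
\|a\|=\lim_{q\to1}\|\omega(f(q))\|\leq\liminf_{q\to1}\|f(q)\|\leq\limsup_{q\to1}\|f(q)\|=\|\varphi_\eta(a)\|\leq\|a\|.
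\end{equation*}
Since $j$ is isometric, $\varphi$ is faithful.
\end{proof}

\section{Graph quantizations of circle bundles}

\subsection{Existence}
We first describe all graphs that quantize a given bundle.

\begin{theorem}\label{pairs}
For any graph $E$, the following statements are equivalent:
\begin{enumerate}
\item $C^*(E)$ is the fiber of a graph quantization of $P$.
\item $E$ is rooted and has at least two loops, $K^1(X)=0$, and there is an isomorphism of pointed modules $\theta\colon(K^0(X),1)\to(K_0^\T(C^*(E)),[1])$.
\end{enumerate}
In this case, every such $\theta$ is induced by a graph quantization.
\end{theorem}
\begin{proof}
The implication (1)$\Rightarrow$(2) follows from Proposition~\ref{necessary} and flatness. Assume (2). Then $K^0(X)$ is torsion free. Let $n$ be the depth of $K_0^\T(C^*(E))$. By Proposition~\ref{rootedk}, the kernel of $\chi_*\theta$ is the kernel of $N^n$ on $K^0(X)$. There $N^n$ is multiplication by a non-zero element, so it kills no element of non-zero rank. Thus $\ker(\chi_*\theta)\subseteq\ker\rk$. As both maps send $1$ to $1$, they are equal. Proposition~\ref{realize} now gives a faithful unital equivariant $\varphi$ with $\varphi_*=\theta$. Both groups $K_1^\T$ vanish, so $\cA_\varphi$ is flat.
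\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $X$ be a connected finite CW complex with more than one point, and let $P\to X$ be a principal circle bundle with Euler class $c\in H^2(X;\Q)$. Then $P$ has a graph quantization if and only if
\begin{enumerate}
\item[(Q1)] $K^1(X)=0$ and $K^0(X)$ is torsion free,
\item[(Q2)] there is $n\geq1$ such that $c^n\neq0$ and $c^n\cup H^k(X;\Q)=0$ for all $k>0$.
\end{enumerate}
Every fiber of a graph quantization is of type~I, and the number of loops of its graph is the Euler characteristic of $X$. The graph can be chosen with a loop at every vertex.
\end{theorem}
\begin{proof}
By Theorem~\ref{pairs} and Propositions~\ref{rootedk} and~\ref{range}, a graph quantization exists if and only if (Q1) holds and $(K^0(X),1)$ is rooted of some depth $n\geq1$. Assume (Q1). As in the previous proof, $\ker N^n\subseteq\ker\rk$ whenever $N^n\neq0$. Also, $K^0(X)=\Z1\oplus\ker\rk$, and $N$ takes values in $\ker\rk$. Hence $(K^0(X),1)$ is rooted of depth $n$ if and only if
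\begin{equation}\label{kcond}
N^n\neq0\qquad\text{and}\qquad N^n(\ker\rk)=0.
\end{equation}
By (Q1), this can be tested rationally, and the Chern character is a ring isomorphism of $K^0(X)\otimes\Q$ onto $H^*(X;\Q)$. It carries the kernel of the rank onto the classes of positive degree. It turns $N$ into multiplication by $e^{\pm c}-1$, which is $c$ times a unit. So \eqref{kcond} is (Q2). The remaining assertions follow from the discussion after \eqref{ses} and from Proposition~\ref{range}, since the rank of $K^0(X)$ is the Euler characteristic.
\end{proof}

\subsection{Uniqueness}
We need to recover certain algebras from their pointed modules. The next proposition is an instance of what the C*-algebraic form of Hazrat's graded classification conjecture \cite{h13} predicts. We give a direct proof.

\begin{proposition}\label{classify}
Let $E$ and $\tilde E$ be rooted graphs, and let $\theta\colon K_0^\T(C^*(E))\to K_0^\T(C^*(\tilde E))$ be an isomorphism of pointed modules. If the vectors $N^k[1]$, $k\geq0$, span $K_0^\T(C^*(E))\otimes\Q$, then $C^*(E)$ and $C^*(\tilde E)$ are equivariantly isomorphic.
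\end{proposition}
\begin{proof}
The two graphs have the same number of loops, and we use induction on this number. If it is one, both algebras are $C(\T)$. Otherwise, we use \eqref{square} for both graphs, and put tildes on the objects belonging to $\tilde E$.

By assumption, $N$ has a single Jordan block, so $\ker N$ has rank one. Row vectors fixed by $A$ embed into $\ker N$, and each terminal loop vertex $v$ gives such a vector $\delta_v$. Hence $v$ is unique, and $\tau$ is injective by Lemma~\ref{essential}. As $K_0^\T(B')$ is torsion free, \eqref{ses} gives $\ker N=\Z[v]$. Let $n$ be the depth. For large $k$, the entries of $(1,\dots,1)A^k$ are polynomials in $k$ with non-negative values, and their largest degree is $n$. So $(1,\dots,1)A^k(A-1)^n$ is a non-zero non-negative vector fixed by $A$. Thus $N^n[1]$ is a positive multiple of $[v]$. The same holds for $\tilde E$, and we conclude that $\theta[v]=[\tilde v]$.

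It follows that $\theta$ induces an isomorphism of pointed modules $\theta'\colon K_0^\T(B')\to K_0^\T(\tilde B')$. By induction, $B'$ and $\tilde B'$ are equivariantly isomorphic. Any equivariant isomorphism induces $\theta'$, because the modules are torsion free and rationally generated by $[1]$. We use one to identify $\tilde B'$ with $B'=C^*(E')$. Now $B=B(\tau,\kappa)$ and $\tilde B=B(\tilde\tau,\kappa)$ for two unital injective maps from $B'$ to Calkin algebras. It suffices to show that these maps are conjugate by a unitary of Hilbert spaces.

In the rest of the proof, vertices and edges belong to $E'$. Lift the projections $\tau(P_w)$ to mutually orthogonal projections $p_w\in\cB(H)$ with sum $1$. They have infinite rank. By polar decomposition, the row $(\tau(S_e))_{s(e)=w}$ lifts to a partial isometry
\begin{equation*}
T_w\colon\bigoplus_{s(e)=w}p_{t(e)}H\longrightarrow p_wH
\end{equation*}
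with finite-dimensional kernel and cokernel. Let $d_w$ be its index. Let $x_w\in K_0^\T(B)$ be the class of the invariant projection $(P_w,p_w)\in B(\tau,\kappa)$. The pair $((S_e)_{s(e)=w},\,zT_w)$ is a partial isometry of degree one over $B$, so \eqref{sigma} gives
\begin{equation}\label{index}
\sum_{s(e)=w}x_{t(e)}-\sigma x_w=d_w[v].
\end{equation}
Define $\tilde p_w$, $\tilde d_w$ and $\tilde x_w$ in the same way. By \eqref{ses}, we have $\theta(x_w)=\tilde x_w+k_w[\tilde v]$ for some integers $k_w$. Their sum is zero, because $\sum_wx_w=[1]$ and $\sum_w\tilde x_w=[1]$. Moving finite-dimensional subspaces between the ranges of the $\tilde p_w$, we can arrange that all $k_w$ vanish. Then \eqref{index} shows that $d_w=\tilde d_w$ for all $w$.

Next, choose infinite-dimensional Hilbert spaces $H_w$ and Fredholm partial isometries $\bigoplus_{s(e)=w}H_{t(e)}\to H_w$ of index $-d_w$. Their components satisfy the defining relations of $C^*(E')$ modulo compact operators. So they define a unital $*$-homomorphism $\tau_0\colon B'\to\cQ(\bigoplus_wH_w)$. For $\tau\oplus\tau_0$, all the indices are zero, so the partial isometries can be perturbed by finite-rank operators to unitaries. The components of these unitaries satisfy the relations exactly. Thus $\tau\oplus\tau_0$ lifts to a unital representation of $B'$, and so does $\tilde\tau\oplus\tau_0$. By Theorem~\ref{voic}, both $\tau$ and $\tilde\tau$ are unitarily conjugate to $\tau\oplus\tilde\tau\oplus\tau_0$.
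\end{proof}

\begin{theorem}\label{unique}
Assume that $P$ has a graph quantization. If $c$ generates the algebra $H^*(X;\Q)$, then the fibers of all graph quantizations of $P$ are equivariantly isomorphic. Otherwise, they fall into infinitely many equivariant isomorphism classes.
\end{theorem}
\begin{proof}
Let $n$ be as in (Q2). By the Chern character, $c$ generates $H^*(X;\Q)$ if and only if the linearly independent vectors $1,N1,\dots,N^n1$ span $K^0(X)\otimes\Q$. If they do, we combine Theorem~\ref{pairs} with Proposition~\ref{classify}. If they do not, then the rank of $K^0(X)$ exceeds $n+1$, and we combine Theorem~\ref{pairs} with Proposition~\ref{range}.
\end{proof}
\noindent
By the Gysin sequence, the first case occurs exactly when $P$ has the rational homology of the sphere $S^{2n+1}$.

\section{Applications in noncommutative topology}

\subsection{Prequantum bundles}
\begin{corollary}\label{manifold}
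Let $X$ be a closed connected oriented smooth manifold of dimension $2m>0$ whose integral cohomology is torsion free and concentrated in even degrees. A principal circle bundle over $X$ has a graph quantization if and only if its Euler class satisfies $c^m\neq0$. In particular, the prequantum bundle of every integral symplectic form on $X$ has a graph quantization.
\end{corollary}
\begin{proof}
The Atiyah--Hirzebruch spectral sequence collapses, so (Q1) holds. If $c^m\neq0$, then (Q2) holds with $n=m$. If $c^n\neq0$ and $n<m$, then Poincar\'e duality provides a class of degree $2m-2n$ whose product with $c^n$ is non-zero. So (Q2) forces $n=m$.
\end{proof}

The corollary applies to the unit circle bundle of any ample line bundle over a flag manifold, a projective toric manifold, or a smooth complete intersection of positive even complex dimension. It also applies to every closed simply connected smooth four-manifold $X$. Here the condition is $c^2\neq0$, and the graph can be chosen with $b_2(X)+2$ vertices. For instance, the circle bundle of a polarized K3 surface deforms to the algebra of a graph with $24$ vertices. By Theorem~\ref{unique}, it deforms to infinitely many inequivalent ones.

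\subsection{Quantum spheres and lens spaces}
Let $L_{2n+1}$ be the graph with vertices $v_0,\dots,v_n$ and one edge from $v_i$ to $v_j$ whenever $i\leq j$. By \cite{hs02}, its algebra is the C*-algebra $C(S_q^{2n+1})$ of the quantum sphere. We obtain a characterization of this algebra that does not mention quantum groups.

\begin{corollary}
Let $n\geq1$. Up to equivariant isomorphism, $C^*(L_{2n+1})$ is the unique fiber of a graph quantization of the Hopf fibration $S^{2n+1}\to\C P^n$. More generally, let $A$ be the adjacency matrix of $L_{2n+1}$, and let $d\geq1$. Then the unique fiber for the bundle $S^{2n+1}/(\Z/d)\to\C P^n$ is the algebra of the graph with adjacency matrix $A^d$.
\end{corollary}
\begin{proof}
In $K_0^\T(C^*(L_{2n+1}))$, we have $N[v_i]=\sum_{j>i}[v_j]$. Hence $N^k[1]$ is the sum of $[v_k]$ and a combination of later vertices, so $[1],N[1],\dots,N^n[1]$ is a basis. The pointed module is therefore $(R/N^{n+1}R,1)$, which is $(K^0(\C P^n),1)$ for the Hopf fibration. Passing to the lens space, or from $A$ to $A^d$, keeps the pointed group and replaces the action of $\sigma$ by that of $\sigma^d$. The graph of $A^d$ is rooted. Now apply Theorems~\ref{pairs} and~\ref{unique}.
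\end{proof}

\subsection{Two circle actions on $S^2\times S^3$}
By Corollary~\ref{manifold}, the bundle over $S^2\times S^2$ with Euler class $(k,l)$ has a graph quantization if and only if $kl\neq0$. For both $(1,0)$ and $(1,1)$, the total space is $S^2\times S^3$. The first bundle has no graph quantization. The pointed module of the second one is the tensor square over $\Z$ of the module of $S^3\to S^2$, with $\sigma$ acting on both factors. So, by Theorem~\ref{pairs}, it is quantized by the rooted graph with adjacency matrix
\begin{equation*}
\begin{pmatrix}1&1\\0&1\end{pmatrix}\otimes\begin{pmatrix}1&1\\0&1\end{pmatrix}
=\begin{pmatrix}1&1&1&1\\0&1&0&1\\0&0&1&1\\0&0&0&1\end{pmatrix}.
\end{equation*}
Thus the existence of a graph quantization depends on the action, even when both the total space and the base are fixed.

\end{document}
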